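\documentclass[12pt]{article}

\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1.18in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}

\begin{document}

\title{Maximizing $H$-colorings of a regular graph\\ when $H$ is nearly complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a large complete looped graph from which a bounded number of edges have been deleted. Galvin proved that if the deleted edges form vertex-disjoint complete bipartite graphs, then among $d$-regular graphs of a given order a disjoint union of copies of $K_{d+1}$ has the most homomorphisms to $H$. We give a short proof of this theorem, including the case of equality. It rests on the remark that a $4$-cycle contains four spanning paths, and a path closes up in at most one way.

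The proof needs only that the deleted edges contain no triangle, and this condition is best possible. Separately, we show that the required size of $H$ does not depend on the order of the regular graph, and we give a direct proof of Galvin's asymptotic bound for arbitrary $H$.
\end{abstract}

\section{Introduction}

An {\em $H$-coloring} of a graph $G$, or {\em homomorphism} from $G$ to $H$, is a map $V(G)\to V(H)$ that takes edges to edges. The number of such maps is denoted ${\rm hom}(G,H)$. Our graphs are finite and have no multiple edges, and only $H$ may have loops. Independent sets and proper colorings can both be encoded as $H$-colorings. So can configurations of the Widom-Rowlinson model of statistical physics, for which $H$ is the complete looped graph on three vertices with one non-loop edge deleted.

\medskip

Which $n$-vertex, $d$-regular graph $G$ ($d\geq 1$) has the most $H$-colorings? For bipartite $G$, Galvin and Tetali \cite{GT}, extending work of Kahn \cite{Kahn}, obtained the sharp bound ${\rm hom}(K_{d,d},H)^{n/2d}$. Galvin \cite{Galvin} conjectured that in general
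\begin{equation} \label{conj}
{\rm hom}(G,H) \leq \max\left\{{\rm hom}(K_{d,d},H)^{\frac{n}{2d}},\ {\rm hom}(K_{d+1},H)^{\frac{n}{d+1}}\right\}.
\end{equation}
Sernau \cite{Sernau} later found counterexamples, and the question remains open for general $H$; see \cite{Zhao} for a survey. The first non-trivial cases in which the clique is extremal were supplied by the following result \cite[Theorem 1.5]{Galvin}.

\begin{thm}[Galvin] \label{thm-Galvin}
Suppose that $(d+1)|n$ and $\ell\geq 1$, and that $q$ is large enough in terms of $n$, $d$ and $\ell$. Form $H$ from the complete looped graph on $q$ vertices by deleting between $1$ and $\ell$ edges, which together make up vertex-disjoint complete bipartite graphs. Then every $n$-vertex, $d$-regular $G$ satisfies
\begin{equation} \label{main}
{\rm hom}(G,H) \leq {\rm hom}(K_{d+1},H)^{\frac{n}{d+1}},
\end{equation}
and equality holds exactly when every component of $G$ is $K_{d+1}$.
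\end{thm}

(If no edge is deleted then all $G$ tie.) Inequality (\ref{main}) has since been established for other $H$. Cohen, Perkins and Tetali \cite{CPT} proved it for the Widom-Rowlinson model. Cohen, Csikv\'ari, Perkins and Tetali \cite{CCPT} and Sernau \cite{Sernau} gave short reductions of that case to the bounds of \cite{Kahn,GT}, and the weighted form in \cite{CCPT} yields (\ref{main}) for every $q$ when a {\em single} complete bipartite graph is deleted. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} proved (\ref{main}) for positive semidefinite $H$, a class that excludes the graphs above once $q>2\ell$. These results do not cover Theorem \ref{thm-Galvin}. In fact, as soon as two complete bipartite graphs are deleted, (\ref{main}) can fail for small $q$ (see the end of Section \ref{sec-main}). We know of no earlier proof of the full theorem other than Galvin's.

\medskip

Our main purpose is to give a simpler one, which also proves more.

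\begin{thm} \label{thm-main}
Let $F$ be a loopless triangle-free graph with between $1$ and $\ell$ edges and no isolated vertices, and form $H$ by deleting the edges of a copy of $F$ from the complete looped graph on $q$ vertices. If $(d+1)|n$ and $q\geq 2^{nd/2+1}(2\ell)^5$, then (\ref{main}) holds for every $n$-vertex, $d$-regular $G$, with equality exactly when every component of $G$ is $K_{d+1}$.
\end{thm}

The first step, an expansion by inclusion-exclusion, is the same as in \cite{Galvin}, where it is traced to Lazebnik's use of Whitney's broken circuit theorem. The simplification lies in what follows. Galvin computes the terms of the expansion from the structure of $F$, and finds that paths and cycles on four vertices have equal and opposite weights. He must then minimize the number of paths minus the number of cycles. This is done in \cite[Lemma 3.1]{Galvin} by dividing the neighbors of each edge into three classes, expressing both counts in terms of the class sizes and the edges within and between classes, and optimizing these parameters.

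We need neither the computation nor the optimization. Each cycle is simply charged to the four paths it contains. Whatever $F$ is, this cancels at most a quarter of the weight of the paths, so it is enough to know that cliques have the fewest paths.

\medskip

Two further results are proved after Theorem \ref{thm-main} and play no part in its proof. The first removes the dependence on $n$.

\begin{thm} \label{thm-uniform}
Let $F$ and $H$ be as in Theorem \ref{thm-main}, but assume only that $q\geq (3(d+2)\ell)^5$. Then (\ref{main}) holds for every $n$ and every $n$-vertex, $d$-regular $G$, with the same case of equality.
\end{thm}

The second concerns Galvin's asymptotic form of (\ref{conj}) \cite[Theorem 1.6]{Galvin}, which says that for fixed $H$ the $n$th roots of the two sides satisfy the inequality up to a factor $1+o(1)$ as $d\to\infty$. His proof combines an inequality of Madiman and Tetali \cite{MT} with a random vertex ordering and a classification of the graphs $H$, and also gives second-order terms. The asymptotic statement itself follows from the next bound, which we prove directly in one paragraph.

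\begin{thm} \label{thm-asymptotic}
For every $H$ on $q$ vertices and every $n$-vertex, $d$-regular $G$,
$$
{\rm hom}(G,H)^{\frac{1}{n}} \leq 2^{\frac{q}{d}}\,{\rm hom}(K_{d,d},H)^{\frac{1}{2d}}.
$$
\end{thm}

Section \ref{sec-main} contains the proof of Theorem \ref{thm-main}, and hence of Theorem \ref{thm-Galvin}, followed by remarks on the hypotheses. Theorems \ref{thm-uniform} and \ref{thm-asymptotic} are proved in Sections \ref{sec-uniform} and \ref{sec-asymptotic}.

\section{Proofs of Theorems \ref{thm-Galvin} and \ref{thm-main}} \label{sec-main}

Let $K$ be the disjoint union of $n/(d+1)$ copies of $K_{d+1}$. Write $p_4(G)$ and $c_4(G)$ for the numbers of subgraphs of $G$ that are copies of the four-vertex path $P_4$ and the four-vertex cycle $C_4$. Write $w(G)$ for the number of induced three-vertex paths. In a $d$-regular graph, each vertex outside the $K_{d+1}$ components has two non-adjacent neighbors, and so is the center of such a path. Thus $w(K)=0$, and $w(G)\geq 1$ for every other $n$-vertex, $d$-regular $G$.

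\begin{lemma} \label{lem}
If $G$ is $d$-regular on $n$ vertices then $c_4(G)\leq p_4(G)/4$, with equality for $G=K$, and $p_4(G)=p_4(K)+w(G)$.
\end{lemma}

\noindent {\em Proof}: Each $C_4$ contains four copies of $P_4$. Each $P_4$ lies in at most one $C_4$, and in $K$ it lies in exactly one. Next, each of the $nd(d-1)$ ordered paths $xyz$ extends beyond $z$ in $d-2$ ways if $xz$ is an edge, and in $d-1$ ways if not. So $2p_4(G)=nd(d-1)(d-2)+2w(G)$. \qed

\medskip

\noindent {\em Proof of Theorem \ref{thm-main}}: View each $S\subseteq E(G)$ as a graph on the $v(S)$ vertices that it covers. Exactly ${\rm hom}(S,F)q^{n-v(S)}$ maps $V(G)\to V(H)$ take every edge of $S$ to a deleted edge, so by inclusion-exclusion
\begin{equation} \label{ie}
{\rm hom}(G,H)=\sum_{S\subseteq E(G)}(-1)^{|S|}\,{\rm hom}(S,F)\,q^{n-v(S)}.
\end{equation}
Only triangle-free $S$ contribute. If such an $S$ has $v(S)\leq 4$ then it is empty, a star, two disjoint edges, a $P_4$ or a $C_4$. The number of stars of each size and the number of pairs of disjoint edges are determined by $n$ and $d$, so these terms are the same for $G$ as for $K$. Therefore
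\begin{equation} \label{diff}
{\rm hom}(K,H)-{\rm hom}(G,H)=\gamma q^{n-4}+R,
\end{equation}
where $R$ collects the terms with $v(S)\geq 5$, and
$$
\gamma=\big(\alpha p_4(G)-\beta c_4(G)\big)-\big(\alpha p_4(K)-\beta c_4(K)\big)
$$
with $\alpha={\rm hom}(P_4,F)$ and $\beta={\rm hom}(C_4,F)$. We have $\beta\leq\alpha$ because $P_4$ is a spanning subgraph of $C_4$, and $\alpha\geq 2$ because $F$ has an edge. Lemma \ref{lem} now gives
\begin{equation} \label{gap}
\gamma\geq\left(\alpha-\frac{\beta}{4}\right)\big(p_4(G)-p_4(K)\big)\geq\frac{3}{2}\,w(G).
\end{equation}
Since $|V(F)|\leq 2\ell\leq q$, each of the at most $2^{nd/2+1}$ terms of $R$ has absolute value at most $(2\ell)^5q^{n-5}$. So $|R|\leq q^{n-4}$, and (\ref{diff}) is positive whenever $G\neq K$. As ${\rm hom}(K,H)={\rm hom}(K_{d+1},H)^{n/(d+1)}$, this proves the theorem. \qed

\medskip

Theorem \ref{thm-Galvin} is the case in which the components of $F$ are complete bipartite. For a single deleted edge, Galvin also gives the explicit range $q>2^{nd/2+n/2-1}$, and the same estimates recover it. Here ${\rm hom}(S,F)\leq 2^{\lfloor v(S)/2\rfloor}$, so each term of $R$ has absolute value at most $4q^{n-5}$. If $G\neq K$ then a non-complete component has at least four vertices, so $n\geq 4$ and $w(G)\geq 4$. Hence (\ref{diff}) is positive for all $q\geq 2^{nd/2+1}$.

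\medskip

The condition that $F$ be triangle-free cannot be weakened. If $F$ has a triangle, then the first term of (\ref{ie}) that depends on $G$ is $-{\rm hom}(K_3,F)q^{n-3}$ times the number of triangles in $G$. Since $K$ has strictly more triangles than any other $n$-vertex, $d$-regular graph, it is then the unique {\em minimizer} of ${\rm hom}(G,H)$ for large $q$.

Some lower bound on $q$ is also necessary, even in Theorem \ref{thm-Galvin}. Take $q=10$ and let $F$ be the disjoint union of $K_{1,5}$ and $K_{2,2}$. The paths on two, three and four vertices have $18$, $46$ and $82$ homomorphisms to $F$, and $C_4$ has $82$. So (\ref{ie}) gives
\begin{eqnarray*}
{\rm hom}(K_3,H) & = & 10^3-3\cdot 18\cdot 10+3\cdot 46 ~=~ 598,\\
{\rm hom}(C_4,H) & = & 10^4-4\cdot 18\cdot 10^2+4\cdot 46\cdot 10+2\cdot 18^2-4\cdot 82+82 ~=~ 5042.
\end{eqnarray*}
As $5042^3>598^4$, three disjoint $4$-cycles have more $H$-colorings than four disjoint triangles.

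\section{Proof of Theorem \ref{thm-uniform}} \label{sec-uniform}

We apply (\ref{diff}) to logarithms. Passing in this way from small subgraph counts to a bound uniform in $n$ follows Davies, Jenssen and Perkins \cite{DJP}; see also \cite{BCKL}. We control the Taylor coefficients through the location of zeros, as in \cite{Barvinok}, using a result of Shearer \cite{Shearer} in the form given by Scott and Sokal \cite{SS}. The {\em independence polynomial} of a graph is the sum of $x^{|I|}$ over its independent sets $I$.

\begin{thm} \label{thm-zeros}
Let $\Delta\geq 2$. The independence polynomial of a loopless graph of maximum degree at most $\Delta$ has no complex zero with $|x|\leq 1/(e\Delta)$.
\end{thm}

\noindent {\em Proof of Theorem \ref{thm-uniform}}: Both sides of (\ref{main}) are multiplicative over components, so it suffices to prove strict inequality when no component of $G$ is $K_{d+1}$. After replacing $G$ by $d+1$ copies of itself we may assume that $(d+1)|n$. Now $w(G)\geq n$, so $\gamma\geq 3n/2$ by (\ref{gap}).

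Define a graph on $V(G)\times V(F)$ by joining distinct vertices $(u,a)$ and $(v,b)$ if $u=v$, or if $uv\in E(G)$ and $ab\in E(F)$. Its maximum degree is at most $\Delta=(d+2)\ell$, and its independence polynomial $Z_G$ has degree at most $n$. Put $z=q-|V(F)|$. An $H$-coloring of $G$ consists of an independent set $I$ of this graph, which records the uses of the colors in $V(F)$, together with a free choice among the other $z$ colors at each of the remaining $n-|I|$ vertices. So
$$
{\rm hom}(G,H)=z^nZ_G(1/z),
$$
and likewise for $K$.

With $F$ fixed, (\ref{diff}) is a polynomial in $q$ with leading term $\gamma q^{n-4}$, and hence a polynomial in $z$ with leading term $\gamma z^{n-4}$. Thus $Z_K(x)-Z_G(x)=\gamma x^4+O(x^5)$. Both polynomials have constant term $1$, so the power series of $\log Z_K-\log Z_G$ also begins with $\gamma x^4$.

Set $r=e\Delta$. By Theorem \ref{thm-zeros}, each of $Z_G$ and $Z_K$ is a product of at most $n$ factors $1+\xi x$ with $|\xi|\leq r$. The coefficient of $x^k$ in the logarithm of either is therefore at most $nr^k/k$ in absolute value. The hypothesis on $q$ gives $z\geq r^5$, so at $x=1/z$ we have $r^5x\leq 1$ and $rx\leq 1/2$, and
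$$
\log\frac{{\rm hom}(K,H)}{{\rm hom}(G,H)}\geq \frac{3n}{2}x^4-\frac{2n}{5}\sum_{k\geq 5}(rx)^k\geq\left(\frac{3}{2}-\frac{4}{5}\right)nx^4>0.
$$
\qed

\section{Proof of Theorem \ref{thm-asymptotic}} \label{sec-asymptotic}

The idea of ordering the vertices and bounding the entropy on each set of earlier neighbors is due to Kahn and to Madiman and Tetali (see \cite{MT} and \cite[Section 5]{Galvin}). We carry it out from the chain rule alone. Logarithms are now to base $2$. Let $\eta$ be the maximum of $|A||B|$ over $A,B\subseteq V(H)$ such that every vertex of $A$ is adjacent to every vertex of $B$, and note that ${\rm hom}(K_{d,d},H)\geq\eta^d$.

\medskip

\noindent {\em Proof of Theorem \ref{thm-asymptotic}}: We may assume that $G$ has an $H$-coloring; let $f$ be a uniformly random one. Order $V(G)$, and let $h_v$ be the entropy of $f(v)$ given the colors of all earlier vertices, so that $\sum_v h_v=\log{\rm hom}(G,H)$. Suppose that the set $P$ of earlier neighbors of $v$ is non-empty. Let $A=f(P)$, and let $B$ be the set of vertices of $H$ adjacent to all of $A$. The earlier colors determine $B$, and $f(v)\in B$, so $h_v\leq{\mathbb E}\log|B|$. Because conditioning reduces entropy, $\sum_{u\in P}h_u$ is at most the entropy of the restriction of $f$ to $P$. Revealing first $A$ and then this restriction bounds that entropy by $q+|P|\,{\mathbb E}\log|A|$. Since $|A||B|\leq\eta$, we obtain
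$$
\sum_{u\in P}(h_u+h_v)\leq q+|P|\log\eta.
$$
Summing over $v$ counts each edge once and gives $d\log{\rm hom}(G,H)\leq qn+(nd/2)\log\eta$. Hence ${\rm hom}(G,H)^{1/n}\leq 2^{q/d}\eta^{1/2}\leq 2^{q/d}\,{\rm hom}(K_{d,d},H)^{1/2d}$. \qed

\end{document}
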